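\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Av}{\operatorname{Av}}

\title{Short Proofs of Two Unbalanced Wilf-Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem, due to Jel\'{i}nek and to Burstein and Pantone, that $\{1324,3416725\}$ is Wilf-equivalent to $1234$. Among the permutations with prescribed left-to-right minima and right-to-left maxima, only the lexicographically last avoids $1234$, and only the lexicographically first avoids both $1324$ and the inverse of $3416725$. We also derive the other equivalence of Burstein and Pantone, between $\{2143,3142,246135\}$ and $\{2413,3142\}$, from a single decomposition.
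\end{abstract}

\maketitle

An \emph{occurrence} of a pattern $\pi$ in a permutation $\sigma$ is a subsequence of $\sigma$ whose entries are in the same relative order as those of $\pi$. If there is none, then $\sigma$ \emph{avoids} $\pi$. For a set of patterns $\Pi$, let $\Av_n(\Pi)$ consist of the permutations of length $n$ that avoid every member of $\Pi$. The sets $\Pi$ and $\Pi'$ are \emph{Wilf-equivalent}, written $\Pi\sim\Pi'$, when $|\Av_n(\Pi)|=|\Av_n(\Pi')|$ for every $n$. Burstein and Pantone~\cite{BP} call such an equivalence \emph{unbalanced} if the lists of pattern lengths on its two sides differ, and they established two examples, with lengths $(4)\sim(4,7)$ and $(4,4)\sim(4,4,6)$.

Section~\ref{sec:first} contains a new proof of their main theorem, $\{1324,3416725\}\sim1234$, which relies on no outside results. Section~\ref{sec:second}, which is independent of it, treats their second example. Section~\ref{sec:remarks} comments on related questions.

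\section{The $(4)\sim(4,7)$ Wilf-Equivalence}\label{sec:first}

\begin{theorem}\label{thm:main}
$\{1324,3416725\}\sim1234$.
\end{theorem}

This was proved independently in~\cite{BP} and in Jel\'{i}nek's thesis~\cite{Jelinek}. Both proofs translate the patterns into fillings of skew Ferrers boards, and then show that a board has exactly one transversal of each of two kinds; see also~\cite{JK} for an extension to other fillings. In~\cite{BP} the translation requires moving an occurrence of $3416725$ onto the extremal entries of the permutation, and the transversal is built by a recursion that compares row and column lengths.

Like~\cite{BP}, we start from B\'{o}na's idea~\cite{Bona} of grouping permutations by their left-to-right minima and right-to-left maxima. B\'{o}na showed that each group has exactly one member avoiding $1234$, and he used the first exchange in~\eqref{eq:moves} below to find a member avoiding $1324$. He also observed that $3612745$ and $3416725$ lie in the same group. The new ingredient here is that, after taking inverses, the permutation we need is the lexicographically first of its group. It therefore does not have to be constructed, and its uniqueness follows by looking at the first place where two permutations differ. No boards or induction are needed.

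The \emph{profile} of a permutation $\sigma$ is the pair of functions
\[
m(i)=\min_{j\le i}\sigma(j),\qquad M(i)=\max_{j\ge i}\sigma(j).
\]
A \emph{B\'{o}na class} consists of all permutations that share a profile. The equality $\sigma(i)=m(i)$ holds exactly when $i=1$ or $m(i)<m(i-1)$, so it depends only on the profile, and the same is true of $\sigma(i)=M(i)$. Thus the profile records precisely the positions and values of the left-to-right minima and right-to-left maxima. In particular, if $\sigma$ and $\tau$ have the same profile, then
\begin{equation}\label{eq:strict}
\sigma(i)\ne\tau(i)\quad\Longrightarrow\quad m(i)<\sigma(i)<M(i)\ \text{ and }\ m(i)<\tau(i)<M(i).
\end{equation}
At such a position, the entry $m(i)$ lies strictly to the left and the entry $M(i)$ strictly to the right, in both permutations.

\begin{lemma}\label{lem:lex}
Order a B\'{o}na class lexicographically. A member avoids $1234$ if and only if it is the last, and it avoids both $1324$ and $3612745$ if and only if it is the first.
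\end{lemma}

\begin{proof}
Consider rearranging the underlined entries of an occurrence in one of the following ways:
\begin{equation}\label{eq:moves}
1\,\underline{3}\,\underline{2}\,4\ \longleftrightarrow\ 1\,\underline{2}\,\underline{3}\,4,
\qquad\qquad
3\,\underline{6}\,1\,\underline{2}\,7\,\underline{4}\,5\ \longleftrightarrow\ 3\,\underline{4}\,1\,\underline{6}\,7\,\underline{2}\,5.
\end{equation}
Both before and after the move, every underlined entry has a smaller stationary entry to its left and a larger stationary entry to its right, so the profile does not change. In each case the right-hand side is lexicographically earlier. Hence the first member of a class avoids $1324$ and $3612745$, and the last avoids $1234$.

For the converse, let $\tau$ come before $\sigma$ in the same class. We show that $\tau$ contains $1234$ and that $\sigma$ contains $1324$ or $3612745$. Let $i$ be the first position where they differ, and put $a=\tau(i)$ and $b=\sigma(i)$, so that $a<b$. From position $i$ onward, $\sigma$ and $\tau$ use the same set of values. So there are positions $p,k>i$ with $\tau(p)=b$ and $\sigma(k)=a$. They also have equally many entries $\ge b$ from position $i$ onward, and at $i$ only $\sigma$ has one, so there is a position $j>i$ with
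\[
\sigma(j)<b\le\tau(j).
\]
The two permutations differ at each of $i,p,k,j$, so~\eqref{eq:strict} applies at all four positions.

In $\tau$, the entries $m(i),a,b,M(p)$ form a $1234$. Now suppose that $\sigma$ avoids $1324$. Then $M(k)<b$, or else $m(i),b,a,M(k)$ would form a $1324$. Since $M(j)>\tau(j)\ge b$, we also have $\sigma(j)<m(i)$, or else $m(i),b,\sigma(j),M(j)$ would form a $1324$. Altogether,
\[
m(j)<\sigma(j)<m(i)<a<M(k)<b<M(j).
\]
The entry $m(j)$ lies to the right of position $i$ because $m(j)<m(i)$, and the entry $M(j)$ lies to the left of position $k$ because $M(j)>M(k)$. These seven entries therefore appear in $\sigma$ in the order
\[
m(i),\ \ b,\ \ m(j),\ \ \sigma(j),\ \ M(j),\ \ a,\ \ M(k),
\]
which is an occurrence of $3612745$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lex}, both $|\Av_n(1234)|$ and $|\Av_n(1324,3612745)|$ equal the number of B\'{o}na classes of length $n$. As $1324^{-1}=1324$ and $3612745^{-1}=3416725$, taking inverses maps $\Av_n(1324,3612745)$ bijectively onto $\Av_n(1324,3416725)$.
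\end{proof}

Inversion permutes the B\'{o}na classes, so each class also has exactly one member avoiding $1324$ and $3416725$. From this, the version of the theorem for involutions follows by the symmetry argument of~\cite{BP}.

\begin{theorem}\label{thm:inv}
For every $n$, as many involutions of length $n$ avoid $\{4231,5276143\}$ as avoid $4321$.
\end{theorem}

\begin{proof}
Reflection in the antidiagonal exchanges left-to-right minima with right-to-left maxima, so it permutes the classes. It also fixes each of $1234$, $1324$ and $3416725$. The unique avoider of either kind in a class is thus fixed by the reflection exactly when the class is mapped to itself. Finally, reversal takes the permutations fixed by the reflection to the involutions, and takes the three patterns to $4321$, $4231$ and $5276143$.
\end{proof}

\section{The $(4,4)\sim(4,4,6)$ Wilf-Equivalence}\label{sec:second}

We first recall some terminology. An \emph{interval} of a permutation is a set of entries that are consecutive both in position and in value. A \emph{skew sum} places permutations side by side, each entirely above the next. A nonempty permutation is \emph{skew indecomposable} if it is not a skew sum of two nonempty permutations, and every permutation is uniquely a skew sum of skew indecomposable ones, its \emph{components}. If a horizontal or vertical line splits a skew indecomposable permutation into two nonempty parts, then some occurrence of $12$ has an entry on each side of the line.

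\begin{theorem}\label{thm:second}
$\{2143,3142,246135\}\sim\{2413,3142\}$.
\end{theorem}

This was conjectured by Egge (see~\cite{BB}). The proof in~\cite{BP} identifies the simple permutations of the first class, adapts the enumeration of simple skew-merged permutations in~\cite{AV}, and checks the resulting equation by computer algebra. We instead keep track of an initial increasing run, as Bloom and Burstein~\cite{BB} did for Egge's other conjectured cases. What is specific to our argument is an extra condition on that run, which makes the decomposition return an object of the same kind rotated by $180^\circ$.

Let $\CC$ be the set of permutations, including the empty one, that avoid $2143$, $3142$ and $246135$. Let $f$ and $g$ be the generating functions, by length, of its nonempty members and of its skew indecomposable members. The three patterns are skew indecomposable, so $\CC$ is closed under skew sums and
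\begin{equation}\label{eq:fg}
f=\frac{g}{1-g},\qquad g=\frac{f}{1+f}.
\end{equation}

Call an increasing prefix of a permutation a \emph{head} if it does not contain the first two entries of any occurrence of $2413$. Call an increasing suffix a \emph{tail} if it does not contain the last two entries of any occurrence of $2413$. Let $H_k$ be the sum of $x^{|\pi|-k}$ over all $\pi\in\CC$ having a head of length $k$. Rotation by $180^\circ$ fixes $2413$ and the three forbidden patterns, so using tails gives the same series. Prefixes of length $0$ or $1$ are always heads, whence
\begin{equation}\label{eq:initial}
H_0=1+f,\qquad xH_1=f.
\end{equation}

Suppose that a permutation $\pi$ has an increasing prefix $I$ of length $k\ge1$, ending in the entry $a$. Divide the remaining entries into the subsequence $A$ of those above $a$ and the subsequence $B$ of those below $a$. Let $B_1,\dots,B_r$ be the components of $B$ from left to right, and let $T$ be the suffix of $A$ lying to the right of the first entry of $B$; see Figure~\ref{fig:decomp}. If $B$ is empty, then $r=0$ and $T$ is empty.

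\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.42]
\draw[very thick] (0,0) rectangle (12,10.4);
\draw[dashed] (0,5.6) -- (12,5.6);
\draw[dashed] (2.2,0) -- (2.2,10.4);
\draw[dashed] (5.3,5.6) -- (5.3,10.4);
\fill (0.5,0.4) circle (0.15);
\fill (1.0,2.9) circle (0.15);
\fill (1.6,5.6) circle (0.15);
\node at (1.2,6.3) {$a$};
\node at (1.4,1.5) {$I$};
\node at (3.75,8) {$A\setminus T$};
\draw (5.3,3.3) rectangle (7.2,5.2);
\node at (6.25,4.25) {$B_1$};
\draw (8.4,0.7) rectangle (10.3,2.6);
\node at (9.35,1.65) {$B_2$};
\fill (7.8,6.7) circle (0.15);
\fill (10.8,8.1) circle (0.15);
\fill (11.4,9.4) circle (0.15);
\node at (8.6,8.6) {$T$};
\end{tikzpicture}
\caption{The decomposition, with $k=3$, $r=2$ and $|T|=3$.}
\label{fig:decomp}
\end{figure}

\begin{lemma}\label{lem:decomp}
The permutation $\pi$ lies in $\CC$ and has $I$ as a head if and only if
\begin{enumerate}
\item each $B_s$ is an interval of $\pi$ whose pattern lies in $\CC$, and
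\item the pattern of $A$ lies in $\CC$, and $T$ is a tail of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\pi\in\CC$ has head $I$. The patterns of $A$ and $B_s$ certainly lie in $\CC$. The component $B_s$ can be split in value only by some $h\in I$, and in position only by some $t\in A$. In either case, take an occurrence $bb'$ of $12$ in $B_s$ that straddles the split. Then either $habb'$ is a $2413$ with its first two entries in $I$, or $abtb'$ is a $3142$. Both are impossible, so (1) holds.

For (2) we may assume that $B$ is nonempty, with first entry $b$. The sequence $T$ increases, since a descent $tt'$ in it would make $abtt'$ a $2143$. Suppose that $pqtt'$ is a $2413$ in $A$ with $t,t'\in T$. As $T$ increases, $p$ and $q$ are not in $T$, so they precede $b$. Then $apqbtt'$ is a $246135$, a contradiction.

Conversely, assume (1) and (2). If a $2413$ had its first two entries in $I$, then its last two would form a $12$ in $B$ and so lie in a single $B_s$, which the ``2'' would split in value. Thus $I$ is a head.

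Now take an occurrence of a forbidden pattern in $\pi$. Its ``1'' is not in $I$, since a larger entry precedes it. Nor is it in $A$, since then the whole occurrence would be. So it lies in some $B_s$, and every later entry of the occurrence lies in $B_s$ or in $T$.

If the pattern is $2143$ or $3142$, then the ``1'' is followed by the ``4'' and then by a smaller entry $z$. Were the ``4'' in $T$, then $z$ would be in $B_s$ because $T$ increases, and the ``4'' would split $B_s$ in position. So the interval $B_s$ contains the ``1'' and the ``4'', and hence the whole occurrence, contrary to (1).

If the pattern is $246135$ and its ``3'' is in $B_s$, then $B_s$ contains the ``2'' (by value), then the ``6'' (by position), and then the whole occurrence (by value), contrary to (1). Otherwise the ``3'' is in $T$. The entries ``4635'' then form a $2413$ in $A$ whose last two entries are in $T$, contrary to (2).
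\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Fix $k\ge1$. By Lemma~\ref{lem:decomp}, the permutations with $r=0$ contribute $H_0$ to $H_k$. Those with $r\ge1$ and $|T|=j$ are specified by four independent choices. The components contribute $g^r$, and $A$ with its tail contributes $x^jH_j$. The components are interleaved in value with the $k-1$ entries of $I$ below $a$, in $\binom{k+r-1}{r}$ ways. They are interleaved in position with the entries of $T$, with $B_1$ first, in $\binom{r+j-1}{j}$ ways. Therefore
\begin{equation}\label{eq:rec}
H_k=H_0+\sum_{r\ge1}\binom{k+r-1}{r}g^r\sum_{j\ge0}\binom{r+j-1}{j}x^jH_j\qquad(k\ge1).
\end{equation}
Since $x$ divides $g$, these equations determine all the $H_k$ from $H_0$ and $g$, one power of $x$ at a time. In the same way, there is a unique power series $c$ with
\begin{equation}\label{eq:c}
c=\left(1-\frac{g}{1-xc}\right)^{-1}.
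\end{equation}
If we substitute $H_j=H_0c^j$, then by the binomial theorem the inner sum in~\eqref{eq:rec} becomes $H_0(1-xc)^{-r}$, and the whole right-hand side becomes $H_0c^k$. Hence $H_k=H_0c^k$ for all $k$.

Now~\eqref{eq:initial} and~\eqref{eq:fg} give $xc=f/(1+f)=g$, so that~\eqref{eq:c} reads $c=1/(1-f)$. Thus $f/(1+f)=x/(1-f)$, that is, $f=x+xf+f^2$. As $f(0)=0$,
\[
f=\frac{1-x-\sqrt{1-6x+x^2}}{2}.
\]
By a theorem of West~\cite{West}, this is also $\sum_{n\ge1}|\Av_n(2413,3142)|\,x^n$, the generating function of the large Schr\"oder numbers.
\end{proof}

\section{Some Remarks}\label{sec:remarks}

Bridges and Waite~\cite{BW} recently gave a bijection
\[
\Av_n(3412,4321)\longrightarrow\Av_n(3412,4231,45321,54312).
\]
It repeatedly exchanges the middle entries of an occurrence of $4231$, and they use lexicographic order to show that the process stops. After reversal, these exchanges preserve B\'{o}na classes. Since $5276143$ contains $3412$, their map is therefore a restriction of the reversed form of the class-preserving bijection from $\Av_n(1234)$ to $\Av_n(1324,3416725)$.

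Burstein and Pantone also conjectured that $\{2143,246135\}\sim2413$. Our arguments do not address this, because Lemma~\ref{lem:decomp} needs the avoidance of $3142$ to make the components $B_s$ into intervals.

\end{document}
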